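\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[Square function estimates via the maximum principle]{Square function and non-tangential maximal function estimates in 1-sided NTA domains via the maximum principle}
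\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{31B05, 35J08, 35J25, 42B25, 42B37}
\keywords{Elliptic measure, Green potential, maximum principle, 1-sided NTA domains, capacity density condition, Carleson measures, square function, non-tangential maximal function}

\begin{abstract}
Let $\Omega\subset\ree$, $n\ge2$, be a 1-sided non-tangentially accessible domain satisfying the capacity density condition, and let $L$ be a real, possibly non-symmetric, uniformly elliptic operator in divergence form. Akman, Hofmann, Martell, and Toro proved that bounded solutions of $Lu=0$ satisfy Carleson measure estimates with respect to elliptic measure, and that the square function of any solution is controlled by its non-tangential maximal function in $L^q$ of elliptic measure, $0<q<\infty$. We give a short proof of both theorems. It consists in bounding the Green potential of $|\nabla u|^2$ by the maximum principle, and it uses neither cut-off functions nor the elliptic theory of sawtooth domains. It also shows that the constant in the second theorem is $O(\sqrt q)$ as $q\to\infty$.
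\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

This paper concerns two quadratic estimates for solutions of elliptic equations in domains whose boundary may carry no useful surface measure. Let $\Omega\subset\ree$, $n\ge2$, be a domain and let $Lu=-\dv(A\nabla u)$. The matrix $A$ is real and measurable, need not be symmetric, and satisfies, for some $\Lambda\ge1$,
\begin{equation}\label{ellip}
\Lambda^{-1}|\xi|^2\le A(X)\xi\cdot\xi,\qquad |A(X)\xi\cdot\zeta|\le\Lambda|\xi|\,|\zeta|
\end{equation}
for all $\xi,\zeta\in\ree$ and a.e.\ $X\in\Omega$. We write $\omega_L^X$ for the elliptic measure with pole at $X$, and $G_L$ for the Green function.

Dahlberg, Jerison, and Kenig \cite{DJK} showed that the classical comparison between the area integral and the non-tangential maximal function survives for rough coefficients, provided that norms are taken with respect to elliptic measure. Akman, Hofmann, Martell, and Toro \cite{AHMT} extended the upper bound for the area integral to 1-sided NTA domains with the capacity density condition (CDC). Their two main theorems are the following. The terminology is recalled in Section~\ref{sec:prelim}.

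\begin{theorem}\label{thm:CME}
Let $\Omega\subset\ree$, $n\ge2$, be a 1-sided NTA domain satisfying the CDC, and let $L$ be as above. If $u\in W^{1,2}_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ is a weak solution of $Lu=0$ in $\Omega$, then
\[
\iint_{B'\cap\Omega}|\nabla u(Y)|^2\,G_L(X_\Delta,Y)\,dY\le C\,\|u\|_{L^\infty(\Omega)}^2\;\omega_L^{X_\Delta}(B'\cap\pom)
\]
for every $\Delta=\Delta(x,r)$ with $x\in\pom$, $0<r<\diam(\pom)$, and every $B'=B(x',r')$ with $x'\in2\Delta$, $0<r'<c_0r/4$. Here $c_0$ is the Corkscrew constant, and $C$ depends only on $n$, $\Lambda$, and the 1-sided NTA and CDC constants.
\end{theorem}

\begin{theorem}\label{thm:SN}
Let $\Omega$ and $L$ be as in Theorem~\ref{thm:CME}, and let $0<q<\infty$. If $u\in W^{1,2}_{\rm loc}(\Omega)$ is a weak solution of $Lu=0$ in $\Omega$ and $Q_0\in\dd$, then
\[
\|\cS_{Q_0}u\|_{L^q(Q_0,\omega_L^{X_{Q_0}})}\le C_q\,\|\cN_{Q_0}u\|_{L^q(Q_0,\omega_L^{X_{Q_0}})},
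\]
where $\cS_{Q_0}$ and $\cN_{Q_0}$ are the localized dyadic operators in \eqref{SN}, and $C_q$ depends only on $q$ and the parameters listed in Theorem~\ref{thm:CME}. For $q\ge1$ one may take $C_q=C\sqrt q$.
\end{theorem}

The last assertion is not stated in \cite{AHMT}; it comes out of our argument at no cost.

In \cite{AHMT}, Theorem~\ref{thm:CME} is proved by integrating by parts against the Green function times a cut-off function. Theorem~\ref{thm:SN} is then obtained by applying Theorem~\ref{thm:CME} inside sawtooth subdomains. For this one shows that sawtooths are again 1-sided NTA domains with the CDC, and compares their elliptic measures with $\omega_L$ through a dyadic form of the main lemma of \cite{DJK}. Feneuil and Poggi \cite{FP} treated $q=2$ without sawtooth domains, again by means of a cut-off function. Integration by parts against a cut-off Green function is also the method used in related settings in \cite{MZ,CY,FL}. Its cost lies in the terms where a derivative falls on the cut-off. To control them one needs estimates for the gradient of the Green function, and a Carleson packing condition for the region where the cut-off is not constant.

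We give a proof in which none of these steps occurs. Let $v$ be the Green potential of $A\nabla u\cdot\nabla u$, suitably truncated, and let $M=\max v$. Then $v+u^2/2$ is a subsolution. If $|u|\le1$ in $\Omega$, the maximum principle gives $M\le1/2$, and a second application of it gives Theorem~\ref{thm:CME}. If $|u|\le1$ only in a sawtooth $D$, the same reasoning gives $M\le 1/2+\sup_{\partial D}v$. But near each point of $\Omega\cap\partial D$ there is a ball, centered on $\pom$, in which $v$ is a solution with zero boundary values. Harnack's inequality then yields $v\le(1-c)M+C$ on $\partial D$, so $M$ is again bounded. Theorem~\ref{thm:SN} follows by a standard stopping time argument.

The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and classical background. Section~\ref{sec:pot} contains the bounds for Green potentials, and Section~\ref{sec:main} the proofs of the two theorems. From \cite{AHMT} we take only the definitions. The three standard estimates for elliptic measure that we need (Lemma~\ref{lem:classical}) are among those quoted there without proof. We prove them, so that the whole argument rests on textbook facts.

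Several ingredients have a history. The use of the Riesz decomposition of $u^2$ is classical, see \cite{JK,DJK}. Green potentials of $|\nabla u|^2$ over sawtooth regions appear in the work of Ba\~nuelos and Moore \cite{BM} on harmonic functions in Lipschitz domains, where the growth $\sqrt q$ is known (see also \cite{MU}). Our bound for $M$ is an analytic version of a strong Markov property argument: a path started on $\partial D$ has a definite chance of leaving $\Omega$ nearby. This idea is familiar from probabilistic proofs of the Calder\'on--Stein theorem \cite{Br}. The good-$\lambda$ method is due to Burkholder and Gundy \cite{BG}. The proof of Lemma~\ref{lem:classical} is the box argument of Bass and Burdzy \cite{BB}, as adapted to uniform domains by Aikawa \cite{A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We write $\delta(X)=\dist(X,\pom)$, and $\Delta(x,r)=B(x,r)\cap\pom$ for $x\in\pom$. The \emph{allowable parameters} are $n$, $\Lambda$, and the constants in Definitions~\ref{def:NTA} and \ref{def:CDC}. The constants $c$, $C$, and those implicit in $\lesssim$ and $\approx$, depend only on these, unless a subscript indicates otherwise. Balls centered on $\pom$ always have radius $r\lesssim\diam(\pom)$. We abbreviate $\omega^X=\omega_L^X$ and $G=G_L$.

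\subsection{Some definitions}

\begin{definition}[\bf 1-sided NTA]\label{def:NTA}
A domain $\Omega$ is \emph{1-sided NTA} if it satisfies the following two conditions.

\emph{Corkscrew condition.} For each $\Delta=\Delta(x,r)$ with $0<r<\diam(\pom)$ there is a point $X_\Delta$ with $B(X_\Delta,c_0r)\subset B(x,r)\cap\Omega$.

\emph{Harnack Chain condition.} Any $X,X'\in\Omega$ are joined by a chain of at most
\[
C_1\Big(2+\log_2^+\frac{|X-X'|}{\min\{\delta(X),\delta(X')\}}\Big)
\]
balls $B_i\subset\Omega$, with consecutive balls intersecting and $C_2^{-1}\diam(B_i)\le\dist(B_i,\pom)\le C_2\diam(B_i)$.
\end{definition}

\begin{definition}[\bf Capacity density condition]\label{def:CDC}
Let $\Capa(K,O)$ be the infimum of $\iint|\nabla\varphi|^2$ over all $\varphi\in C_c^\infty(O)$ with $\varphi\ge1$ on $K$. We say that $\Omega$ satisfies the \emph{CDC} if
\[
\Capa\big(\overline{B(x,r)}\setminus\Omega,B(x,2r)\big)\ge c_1\Capa\big(\overline{B(x,r)},B(x,2r)\big),\qquad x\in\pom,\ 0<r<\diam(\pom).
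\]
\end{definition}

After adjusting $c_0$ and $c_1$, these conditions hold for all $r\lesssim\diam(\pom)$. From now on $\Omega$ is a 1-sided NTA domain satisfying the CDC.

\subsection{Dyadic cubes and cones}
We recall the objects that enter the statement of Theorem~\ref{thm:SN}; see \cite{HK,HM,AHMT} for their construction. The grid $\dd$ consists of nested Borel partitions of $\pom$, one for each $k\in\mathbb Z$ with $2^{-k}\lesssim\diam(\pom)$. A cube $Q$ of generation $k$ has length $\ell(Q)=2^{-k}$, and
\[
\Delta(x_Q,r_Q)\subset Q\subset\Delta(x_Q,Cr_Q)\qquad\text{for some }x_Q\in\pom,\quad c\,\ell(Q)\le r_Q\le\ell(Q).
\]
We write $X_Q$ for the Corkscrew point of $\Delta(x_Q,r_Q)$, and $\dd_Q$ for the family formed by $Q$ and its descendants.

Let $\W$ be a covering of $\Omega$ by non-overlapping closed dyadic Whitney cubes $I$, with side length $\ell(I)$ and $4\diam(I)\le\dist(4I,\pom)\le\dist(I,\pom)\le40\diam(I)$. For a fixed small $\lambda>0$ put $I^*=(1+\lambda)I$ and $I^{**}=(1+2\lambda)I$. Each $Q\in\dd$ is assigned a family $\W_Q^*\subset\W$. We use only two properties of these families.
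\begin{itemize}
\item[(W1)] If $I\in\W_Q^*$, then $\ell(I)\approx\ell(Q)$ and $\dist(I,Q)\lesssim\ell(Q)$.
\item[(W2)] If $J\in\W$ and $\dd$ contains cubes of length $\ell(J)$, then $J\in\W_Q^*$ for one such cube $Q$.
\end{itemize}
Set $U_Q=\bigcup_{I\in\W_Q^*}I^*$ and $U_Q^*=\bigcup_{I\in\W_Q^*}I^{**}$. By (W1), $\#\W_Q^*\lesssim1$, the sets $U_Q$ have bounded overlap, and
\begin{equation}\label{cone}
|Y-x|\approx\delta(Y)\approx\ell(Q),\qquad Y\in U_Q,\ x\in Q.
\end{equation}
For $x\in Q_0\in\dd$, the cones $\Gamma_{Q_0}(x)$ and $\Gamma_{Q_0}^*(x)$ are the unions of the sets $U_Q$ and $U_Q^*$, respectively, over all $Q\in\dd_{Q_0}$ containing $x$. Finally,
\begin{equation}\label{SN}
\cS_{Q_0}u(x)=\Big(\iint_{\Gamma_{Q_0}(x)}|\nabla u|^2\,\delta^{1-n}\,dY\Big)^{1/2},\qquad
\cN_{Q_0}u(x)=\sup_{\Gamma_{Q_0}^*(x)}|u|.
\end{equation}

\subsection{Elliptic operators, elliptic measure and the Green function}
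Solutions, subsolutions ($Ls\le0$) and supersolutions are understood in the weak sense, in $W^{1,2}_{\rm loc}$. We use the following textbook facts.

\smallskip
\noindent\emph{Interior theory} \cite[Chapter 8]{GT}. Solutions are continuous, non-negative solutions satisfy Harnack's inequality, and non-negative supersolutions satisfy the weak Harnack inequality. Caccioppoli's inequality gives, for a solution $u$,
\begin{equation}\label{cacc}
\iint_{I^*}|\nabla u|^2\,dY\lesssim\ell(I)^{n-1}\sup_{I^{**}}u^2,\qquad I\in\W.
\end{equation}

\noindent\emph{Maximum principle.} Let $s$ be a continuous subsolution in an open set $D$. If $\limsup s\le a$ at each point of $\partial D$, and also at infinity when $D$ is unbounded, then $s\le a$ in $D$.

\smallskip
\noindent\emph{Boundary decay} (Maz'ya's estimate \cite[Theorem 6.18]{HKM}, combined with the CDC and the comparison principle). There is $\eta\in(0,1)$ with the following property. If $y\in\pom$, and $s\ge0$ is a bounded continuous subsolution in $\Omega\cap B(y,r)$ that tends to $0$ at each point of $\Delta(y,r)$, then
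\begin{equation}\label{decay}
\sup_{\Omega\cap B(y,\eta r)}s\le\tfrac12\sup_{\Omega\cap B(y,r)}s .
\end{equation}

\noindent\emph{Green function} \cite{GW,HKim}. The function $G(\cdot,Y)$ is a solution in $\Omega\setminus\{Y\}$, and
\begin{equation}\label{green}
0\le G(X,Y)\lesssim|X-Y|^{1-n},\qquad G(X,Y)\gtrsim|X-Y|^{1-n}\ \text{ if }|X-Y|\le\delta(Y)/2.
\end{equation}
If $f$ is bounded with compact support in $\Omega$, the potential $Gf(X)=\iint_\Omega G(X,Y)f(Y)\,dY$ solves $L(Gf)=f$. Since the CDC makes all boundary points Wiener regular, $Gf$ is continuous in $\overline\Omega$ and vanishes on $\pom$. It tends to $0$ at infinity by \eqref{green}.

\smallskip
\noindent\emph{Elliptic measure.} For $\varphi\in C_c(\pom)$, the function $X\mapsto\int\varphi\,d\omega^X$ is the solution that is continuous in $\overline\Omega$, equals $\varphi$ on $\pom$, and tends to $0$ at infinity if $\Omega$ is unbounded. For every Borel set $E$, the function $X\mapsto\omega^X(E)$ is a solution with values in $[0,1]$.

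\smallskip
The next lemma consists of Bourgain's estimate, the doubling property, and one half of the estimate of Caffarelli, Fabes, Mortola, and Salsa \cite{CFMS}. A reader who knows these may go directly to Section~\ref{sec:pot}.

\begin{lemma}\label{lem:classical}
Let $x\in\pom$, $0<r\lesssim\diam(\pom)$, $0<\kappa<1$, and $X\in\Omega$.
\begin{itemize}
\item[$(a)$] If $X\in B(x,r)$, then $\omega^X(\Delta(x,2r))\gtrsim1$.
\item[$(b)$] If $\delta(X)\ge\kappa r$, then $\omega^X(\Delta(x,r))\lesssim_\kappa\omega^X(\Delta(x,\kappa r))$.
\item[$(c)$] If $\delta(X)\ge\kappa r$, and $Y\in\Omega\cap B(x,r/\kappa)$ has $\delta(Y)\ge\kappa r$, then $\omega^X(\Delta(x,r))\lesssim_\kappa r^{n-1}G(X,Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be the solution with data $\varphi\in C_c(\pom)$, where $\one_{\Delta(x,3r/2)}\le\varphi\le\one_{\Delta(x,2r)}$. Let $X\in B(x,r)$. If $\delta(X)\le\eta r/8$, apply \eqref{decay} to $1-w$ in the ball of radius $r/4$ about a boundary point nearest to $X$. This gives $w(X)\ge1/2$. Otherwise, follow the segment from $X$ to $x$ until $\delta=\eta r/8$ and use Harnack's inequality. This proves $(a)$.

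For $(b)$ take $h=C\omega^{(\cdot)}(\Delta(x,\kappa r))$, and let $Y$ be the Corkscrew point of $\Delta(x,\kappa r/4)$. For $(c)$ take $h=\min\{1,C_\kappa r^{n-1}G(\cdot,Y)\}$. In both cases $h\ge0$ is a continuous supersolution in $\Omega$. By $(a)$ or \eqref{green}, the constant can be chosen so that $h\ge1$ in $B(Y,\delta(Y)/2)$. It suffices to show that $w(X)\lesssim h(X)$ when $\delta(X)\ge\kappa r$; constants may now depend on $\kappa$. The weak Harnack inequality along Harnack chains gives, for some $\beta>0$,
\begin{equation}\label{lower}
h\gtrsim(\delta/r)^\beta\qquad\text{in }\Omega\cap B(x,4r).
\end{equation}
This settles the case $|X-x|\le3r$. The other case follows from the maximum principle in $\Omega\setminus\overline{B(x,3r)}$, once we know that $w\lesssim h$ on $\Omega\cap\partial B(x,3r)$.

For $j\ge1$ consider the shell $R_j=\{Z:\big||Z-x|-3r\big|<r/j\}$. Let $d_j\in[0,2^j]$ be the least constant such that $w\le d_jh$ in $\Omega\cap R_j\cap\{h\ge2^{-j}\}$. Then $s=(w-d_jh)_+\le1$ is a subsolution in $\Omega\cap R_j$ that tends to $0$ at $\pom\cap R_j$. By \eqref{lower} it vanishes where $\delta\ge t_j:=C2^{-j/\beta}r$. Hence \eqref{decay}, applied at a boundary point nearest to $Z$ if $s(Z)>0$, gives
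\[
s(Z)\le\tfrac12\sup_{\Omega\cap B(Z,2t_j/\eta)}s\qquad\text{whenever }Z\in\Omega\text{ and }B(Z,2t_j/\eta)\subset R_j .
\]
Starting from a point of $R_{j+1}$, this can be iterated $N_j=\lfloor\eta r/(2j(j+1)t_j)\rfloor$ times. So $s\le2^{-N_j}$ in $\Omega\cap R_{j+1}$, and therefore $d_{j+1}\le d_j+2^{j+1-N_j}$. As $N_j$ grows exponentially, $\sup_jd_j\lesssim1$. The sphere $\partial B(x,3r)$ lies in every $R_j$, and $h>0$ on its intersection with $\Omega$. Thus $w\lesssim h$ there.
\end{proof}

\section{Sawtooth lemma for Green potentials}\label{sec:pot}

Throughout this section $u$ is a solution in $\Omega$. We begin with two consequences of the maximum principle.

\begin{lemma}\label{lem:max}
Let $f\ge0$ be bounded and vanish outside a compact set $K\subset\Omega$. Put $v=Gf$ and $M=\sup_\Omega v<\infty$.
\begin{itemize}
\item[$(i)$] If $x\in\pom$ and $K\subset B(x,r)$, then $v(X)\lesssim M\,\omega^X(\Delta(x,2r))$ for all $X\in\Omega$.
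\item[$(ii)$] Let $D$ be open, with $K\subset D\subset\Omega$. If $|u|\le1$ in $D$ and $f\le A\nabla u\cdot\nabla u$, then
\[
M\le\tfrac12+\sup_{\Omega\cap\partial D}v\qquad(\text{with }\sup\nolimits_\emptyset v=0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In $\Omega\setminus K$ the function $v$ is a solution, and it vanishes on $\pom$ and at infinity. By the maximum principle, a non-negative solution in $\Omega$ that dominates $v$ on $K$ dominates it everywhere. In view of Lemma~\ref{lem:classical}$(a)$, this gives $(i)$. It also gives $M=\sup_Kv$.

For $\varphi\in C_c^\infty(\Omega)$ we have $A\nabla(u^2/2)\cdot\nabla\varphi=A\nabla u\cdot\nabla(u\varphi)-\varphi\,A\nabla u\cdot\nabla u$, and the first term on the right has integral zero. Hence
\[
L\big(v+u^2/2\big)=f-A\nabla u\cdot\nabla u\le0 .
\]
The maximum principle for $v+u^2/2$ in $D$ gives $(ii)$.
\end{proof}

The following proposition is the main step in the proof of Theorem~\ref{thm:SN}.

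\begin{proposition}\label{prop:saw}
There is an integer $m\ge1$, depending only on the allowable parameters, for which the following holds. Let $Q_0\in\dd$, and let $P\in\dd_{Q_0}$ satisfy $\ell(P)\le2^{-m}\ell(Q_0)$. Suppose that $\cN_{Q_0}u\le1$ on a set $F\subset P$, and let $T=\bigcup_{x\in F}\Gamma_P(x)$. Then
\[
\iint_T|\nabla u(Y)|^2\,G(X_{Q_0},Y)\,dY\lesssim\omega^{X_{Q_0}}(P).
\]
\end{proposition}

\begin{proof}
Let $D$ be the union of the open cubes $\interior(I^{**})$, taken over all $I\in\W_Q^*$ and all $Q\in\dd_{Q_0}$ that meet $F$. Then $T\subset D$, and $|u|\le1$ in $D$. The set $T$ is a countable union of cubes $I^*$ with $\interior(I^{**})\subset D$. Let $K$ be the union of finitely many of them, let $k\ge1$, and put
\[
f=\one_K\min\{A\nabla u\cdot\nabla u,\,k\},\qquad v=Gf,\qquad M=\sup_\Omega v<\infty .
\]
By \eqref{cone}, $T\subset B(x_P,C\ell(P))$, so Lemma~\ref{lem:max}$(i)$ gives
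\begin{equation}\label{loc}
v(X)\lesssim M\,\omega^X\big(\Delta(x_P,2C\ell(P))\big),\qquad X\in\Omega .
\end{equation}
We claim that
\begin{equation}\label{claim}
v(Z)\le(1-c)M+C\qquad\text{for every }Z\in\Omega\cap\partial D .
\end{equation}
Granting this, Lemma~\ref{lem:max}$(ii)$ yields $M\le\frac12+(1-c)M+C$, that is, $M\lesssim1$. Then \eqref{loc} and Lemma~\ref{lem:classical}$(b)$ give $v(X_{Q_0})\lesssim\omega^{X_{Q_0}}(P)$. The proposition follows from \eqref{ellip} and monotone convergence, as $K\nearrow T$ and $k\to\infty$.

To prove \eqref{claim}, let $J\in\W$ contain $Z$. Note that $Z\notin D$, since $D$ is open.

\medskip
\noindent\textbf{Case 1:} $\ell(J)>\ell(Q_0)$. Then $|Z-X_P|\ge\delta(Z)-\delta(X_P)\ge\ell(Q_0)$. By \eqref{loc}, Lemma~\ref{lem:classical}$(c)$, and \eqref{green},
\[
v(Z)\lesssim M\,\ell(P)^{n-1}G(Z,X_P)\lesssim2^{-m(n-1)}M .
\]
We fix $m$ so large that this gives $v(Z)\le M/2$.

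\medskip
\noindent\textbf{Case 2:} $\ell(J)\le\ell(Q_0)$. By (W2), $J\in\W_Q^*$ for some $Q\in\dd$ with $\ell(Q)=\ell(J)$. This cube misses $F$, for otherwise $Q\in\dd_{Q_0}$ and $Z\in\interior(J^{**})\subset D$. Thus, by \eqref{cone}, every $Y\in T$ satisfies
\[
r_Q\le\dist(x_Q,F)\le|Y-x_Q|+\dist(Y,F)\lesssim|Y-x_Q|+\delta(Y)\le2|Y-x_Q| .
\]
So there is a ball $B=B(x_Q,\rho)$, with $\rho\approx\ell(J)$, that misses $T$.

Let $Z'$ be the Corkscrew point of $\Delta(x_Q,\eta\rho)$. Join $Z$ to $Z'$ by a Harnack chain, which has boundedly many balls. Let $H$ be the union of these balls, each dilated by the factor $1+C_2^{-1}$. In $H$ we have $\delta\approx\ell(J)$ and $|\cdot-Z|\lesssim\ell(J)$. Split
\[
v=v_1+v_2,\qquad v_1=G(f\one_H),\qquad v_2=G(f\one_{\Omega\setminus H}).
\]

Only boundedly many of the cubes $I^*$ that form $K$ meet $H$. For each of them $Z\notin\interior(I^{**})$, so $\dist(Z,I^*)\gtrsim\ell(I)$. By \eqref{green} and \eqref{cacc},
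\[
v_1(Z)\lesssim\sum_I\ell(I)^{1-n}\iint_{I^*}|\nabla u|^2\,dY\lesssim1 .
\]

The function $v_2$ satisfies $0\le v_2\le M$, vanishes on $\pom$, and is a solution in $B\cap\Omega$ and in $H$. By \eqref{decay}, $v_2(Z')\le M/2$. Harnack's inequality for $M-v_2$ along the chain gives
\[
M-v_2(Z)\gtrsim M-v_2(Z')\ge M/2 .
\]
Hence $v_2(Z)\le(1-c)M$, and \eqref{claim} follows.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:CME}}
We may assume that $|u|\le1$. Let $K\subset B'\cap\Omega$ be compact, let $k\ge1$, and put $f=\one_K\min\{A\nabla u\cdot\nabla u,k\}$. Lemma~\ref{lem:max}$(ii)$ with $D=\Omega$ gives $Gf\le1/2$. By Lemma~\ref{lem:max}$(i)$, $Gf(X)\lesssim\omega^X(\Delta(x',2r'))$ for all $X\in\Omega$. Letting $K\nearrow B'\cap\Omega$ and $k\to\infty$, we obtain
\begin{equation}\label{allpoles}
\iint_{B'\cap\Omega}|\nabla u(Y)|^2\,G(X,Y)\,dY\lesssim\omega^X(\Delta(x',2r')),\qquad X\in\Omega .
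\end{equation}
Take $X=X_\Delta$. Since $\delta(X_\Delta)\ge c_0r>4r'$, Lemma~\ref{lem:classical}$(b)$ allows us to replace $2r'$ by $r'$. \qed

\begin{remark}
The proof of \eqref{allpoles} uses the CDC, but neither the Corkscrew nor the Harnack Chain condition. These enter Theorem~\ref{thm:CME} only through the choice of pole and the doubling property.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:SN}}
Write $\omega=\omega^{X_{Q_0}}$ and $\cN=\cN_{Q_0}u$. With $m$ as in Proposition~\ref{prop:saw}, put, for $k\ge m$,
\[
a_Q=\iint_{U_Q}|\nabla u|^2\,\delta^{1-n}\,dY,\qquad
\E_k=\Big\{Q\in\dd_{Q_0}:2^{-k}\le\frac{\ell(Q)}{\ell(Q_0)}\le2^{-m}\Big\},\qquad
\sigma_k=\sum_{Q\in\E_k}a_Q\one_Q .
\]
Each $\sigma_k$ is bounded, since $\E_k$ is finite. By \eqref{cacc}, $a_Q\lesssim\cN(x)^2$ whenever $x\in Q\in\dd_{Q_0}$. Using this for the first $m$ generations, we get
\begin{equation}\label{reduce}
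(\cS_{Q_0}u)^2\le C\cN^2+\lim_{k\to\infty}\sigma_k\qquad\text{on }Q_0 .
\end{equation}

Let $P\in\E_k$, $\tau>0$, and $F=\{x\in P:\cN(x)^2\le\tau\}$. By Lemma~\ref{lem:classical}$(c)$ and \eqref{cone}, we have $\omega(Q)\lesssim\delta(Y)^{n-1}G(X_{Q_0},Y)$ for all $Q\in\dd_{Q_0}$ and $Y\in U_Q$. The sets $U_Q$ with $Q\in\dd_P$ and $Q\cap F\ne\emptyset$ have bounded overlap, and their union is the set $T$ of Proposition~\ref{prop:saw}. That proposition, applied to $u/\sqrt\tau$, gives
\begin{equation}\label{L2}
\int_F\sum_{Q\in\dd_P}a_Q\one_Q\,d\omega\le\sum_{\substack{Q\in\dd_P\\ Q\cap F\ne\emptyset}}a_Q\,\omega(Q)\le C\iint_T|\nabla u|^2\,G(X_{Q_0},\cdot)\,dY\le C_0\,\tau\,\omega(P).
\end{equation}

Fix $t>0$. Consider the maximal cubes $P\in\E_k$ for which the sum of $a_Q$, over $P$ and its ancestors in $\E_k$, exceeds $t$. These cubes partition $\{\sigma_k>t\}$, and on each of them $\sigma_k\le t+\sum_{Q\in\dd_P}a_Q\one_Q$. Take $\tau=t/(4C_0q)$. Chebyshev's inequality and \eqref{L2} give
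\[
\omega\big(\{x\in P:\sigma_k(x)>(1+1/q)\,t,\ \cN(x)^2\le\tau\}\big)\le\frac qt\,C_0\,\tau\,\omega(P)=\frac14\,\omega(P).
\]
Summing over $P$, we find that, with all sets taken in $Q_0$,
\[
\omega\big(\{\sigma_k>(1+1/q)\,t\}\big)\le\tfrac14\,\omega\big(\{\sigma_k>t\}\big)+\omega\big(\{4C_0q\,\cN^2>t\}\big).
\]
Integrate against $\frac q2\,t^{q/2-1}\,dt$. Since $(1+1/q)^{q/2}\le\sqrt e<2$, the result is
\[
\frac12\int_{Q_0}\sigma_k^{q/2}\,d\omega\le\frac14\int_{Q_0}\sigma_k^{q/2}\,d\omega+(4C_0q)^{q/2}\int_{Q_0}\cN^q\,d\omega .
\]
The first term on the right is finite and can be absorbed, so
\[
\|\sigma_k^{1/2}\|_{L^q(Q_0,\omega)}\le4^{1/q}\,(4C_0q)^{1/2}\,\|\cN\|_{L^q(Q_0,\omega)} .
\]
Let $k\to\infty$ and use \eqref{reduce}. This proves the theorem for every $0<q<\infty$, with $C_q\le C\sqrt q$ when $q\ge1$. \qed

\end{document}
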